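\documentclass[aps,12pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title{Volume Dependence of the Pion Mass and Decay Constant\\ for All Values of $m_\pi L$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the pion mass and the pion decay constant in a box $L^3$, for the quark-meson model and for any other theory with the low-energy symmetry structure of two-flavor QCD. One pair of formulas covers the $p$-regime, the $\delta$-regime and the crossover between them. Up to logarithms, its relative error is of third order in $\xi=(m_\pi^2+L^{-2})/f_\pi^2$, uniformly in $m_\pi L$. This accuracy was previously available only in separate limits, and the crossover was known at leading order. We also solve the proper-time flow equations of the model at large volume. For light pions, the local potential approximation overestimates the mass shift by a factor of three. This explains its known excess over chiral perturbation theory.
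\end{abstract}

\maketitle

\section{Introduction}

A pion in a periodic box behaves very differently at the two ends of the range of quark masses. If its Compton wavelength is short compared with the box size $L$, its mass is shifted by an exponentially small amount. In the chiral limit it is the first excitation of a freely rotating condensate, and its mass falls like $L^{-3}$.

Braun, Klein and Pirner \cite{BKP} proposed a renormalization group (RG) treatment of the quark-meson model which needs no distinction between regimes. They integrated the flow of the effective potential numerically and obtained $m_\pi(L)$ and $f_\pi(L)$. Their mass shifts lie above those of chiral perturbation theory (chPT) by a factor which hardly depends on $L$. The excess remained in later work \cite{BKP2}; see \cite{Klein} for a review of the method. The error of the truncated flow is not controlled by a small parameter.

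Controlled results exist for each regime separately. For $m_\pi L\gtrsim1$, the $p$-regime, they are the one-loop shifts \cite{GL87}, L\"uscher's formula with its extensions \cite{Luscher,CD,CDH}, and the complete two-loop shifts \cite{CH,BR}. The relative shifts diverge as $m_\pi L\to0$. For $m_\pi L\ll1$, the $\delta$-regime, the spectrum is that of a rotor \cite{FP,Leut}. Its gap is known to second order in the chiral limit \cite{HN,Has,NW} and for perturbatively small quark masses \cite{Wein}. Matzelle and Tiburzi \cite{MT} solved the rotor for arbitrary quark mass at leading order.

For a box with a short time extent, one-loop interpolations between the $\epsilon$- and $p$-regimes were constructed by Damgaard and Fukaya \cite{DF} and by Aoki and Fukaya \cite{AF}. We take from them the idea of treating the zero mode exactly while keeping the mass of the other modes. Their zero mode is a constant matrix, and the limit of infinite time extent was left open in \cite{AF}. This is the limit in which the pion mass is an energy level.

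In this paper we show that
\begin{equation}
m_\pi(L)=\frac{\cE(\omega\Theta)}{\Theta}\,[1+\cO(\xi^3)],\qquad
f_\pi(L)=\sqrt{\frac{\Theta}{L^3}}\;\cF(\omega\Theta)\,[1+\cO(\xi^3)]
\label{main}
\end{equation}
holds uniformly for $0\le m_\pi L<\infty$. Here $\cE$ and $\cF$ are universal functions, and we give $\omega$ and $\Theta$ explicitly. The rotor and the two-loop $p$-regime expressions are taken from the literature. The resummation (\ref{main}), its uniform error estimate and the decay constant in the crossover are, to our knowledge, new. Like its inputs, eq.~(\ref{main}) is a statement about the asymptotic chiral expansion.

Section~\ref{sec:chpt} collects the results we need from chPT. In section~\ref{sec:rg} we find the large-volume solution of the flow equations. The zero mode is resummed in section~\ref{sec:zero}, and the error is estimated in section~\ref{sec:error}. Results and conclusions follow in sections~\ref{sec:results} and \ref{sec:concl}.

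\section{Finite volume results from chiral perturbation theory}
\label{sec:chpt}

We consider a theory in which $O(4)$ is spontaneously broken to $O(3)$, the quark mass term transforms as an $O(4)$ vector, and only the pions are light. In a large box it is described by the chiral Lagrangian with its infinite-volume couplings \cite{GL88}. In the quark-meson model, the sigma and the constituent quarks add terms of order $e^{-m_\sigma L}$ and $e^{-M_qL}$. These lie beyond all orders of the chiral expansion.

The time extent is infinite. The mass $m_\pi(L)$ is the gap between the vacuum and the lowest isovector state at rest. With the axial charge $Q_a$ and states of unit norm, the decay constant is defined by
\begin{equation}
|\langle\pi_3|Q_3|0\rangle|^2=\tfrac12 f_\pi(L)^2\,m_\pi(L)\,L^3 .
\label{deff}
\end{equation}
We write $m$ and $f$ for the infinite-volume values and set
\begin{equation}
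\lambda=mL,\qquad \xi=\frac{m^2+L^{-2}}{f^2},\qquad y=\frac1{mf^2L^3}.
\end{equation}
Powers of $\ln\xi$ are suppressed in all chiral error estimates. The finite-volume part of the tadpole, and the same quantity with the zero mode removed, are
\begin{equation}
g\equiv g(m^2)=\sum_{\vec n\ne0}\frac{mK_1(|\vec n|\lambda)}{4\pi^2|\vec n|L},
\qquad \gamma=\frac{g}{f^2}-\frac y2 .
\label{gamma}
\end{equation}
For $\lambda\to0$ one has $\gamma\to-0.225785/(fL)^2$ \cite{HN,Wein}.

At fixed $\lambda>0$ the loop expansion reads
\begin{equation}
\frac{m_\pi(L)^2}{m^2}=1+\frac{g}{2f^2}+\alpha_2+\cO(\xi^3),\qquad
\frac{f_\pi(L)}{f}=1-\frac{g}{f^2}+\beta_2+\cO(\xi^3).
\label{pexp}
\end{equation}
The remainders are uniform for $\lambda\ge1$. The one-loop terms are due to Gasser and Leutwyler \cite{GL87}. The two-loop terms are eqs.~(11) and (14) of Bijnens and R\"ossler \cite{BR}, which we arrange as
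\begin{align}
f^4\alpha_2&=-c_m m^2g-(6l_1^r+12l_2^r)T-\tfrac38g^2-\tfrac14m^2gB+\tfrac56m^2H+3K,
\label{alpha}\\
f^4\beta_2&=-c_f m^2g+(3l_1^r+6l_2^r)T+\tfrac12m^2gB-\tfrac12m^2H
+\tfrac5{12}m^4H'+\tfrac32(m^2K'-K).
\label{beta}
\end{align}
The $l_i^r$ are the low-energy constants at the scale $\mu$, and
\begin{align}
c_m&=14l_1^r+8l_2^r+5l_3^r-l_4^r+\frac1{16\pi^2}\Big(\frac{13}{12}+\frac74\ln\frac{m^2}{\mu^2}\Big),\nonumber\\
c_f&=-7l_1^r-4l_2^r+\frac32l_4^r-\frac1{16\pi^2}\Big(\frac13+\frac12\ln\frac{m^2}{\mu^2}\Big).
\end{align}
In the notation of \cite{BR}, $g=-A^V$, $B=B^{0V}=-\partial g/\partial m^2$, $T=A_{23}^V$, $H(s)=H^V$ and $K(s)=sH_{21}^V-H_{27}^V$. Primes on the sunset integrals $H$ and $K$ are derivatives with respect to the squared external energy $s$, and all of them are evaluated at $s=m^2$. Their mode sums are given in appendix~\ref{app:ir}.

\section{Renormalization group flow at large volume}
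\label{sec:rg}

We first determine what the RG calculation predicts for large $L$. The flow equation of \cite{BKP} is
\begin{align}
k\partial_kU_k&=k^6\Big[\sum_{i=1}^4t_L(k^2+M_i^2)-4N_cN_f\,t^{\rm ap}_L(k^2+M_q^2)\Big],\nonumber\\
t_L(w)&=\frac3{16L^3}\sum_{\vec p}(\vec p^{\,2}+w)^{-5/2}.
\label{flow}
\end{align}
The potential depends on $\sigma$ and $v=\vec\pi^2$. The $M_i^2$ are the eigenvalues of its Hessian, and the quark momenta are antiperiodic. The pion mass is identified with the curvature, $m_{\rm curv}^2=2U_v$, and the decay constant with the minimum $\sigma_0$, both at $k=0$.

The potential is projected onto finitely many terms $a_{ij}(\sigma-\sigma_0)^i(\sigma^2+v-\sigma_0^2)^j$. We call $n=i+j$ the order of $a_{ij}$ and give $\sigma_0$ order one. We allow any truncation which contains all terms with $n\le2$. The equation for a coupling of order $n\ge1$ involves only couplings of order at most $n+2$.

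The initial values do not depend on $L$. We assume that the infinite-volume solution is regular with a positive sigma mass, that the pion is the lightest field at $k=0$, and that $k^2+M^2>m^2$ for all fields when $k>0$. The running masses differ from their final values by $\cO(k^6)$. Hence $k^2+M^2\ge m^2+ck^2$ for some $c>0$.

Poisson summation gives $t_L(w)-t_\infty(w)=\frac12g''(w)$, with alternating signs in the winding sum for the quarks. This difference is a source for the deviations $\delta a_n$ from the infinite-volume solution. Source and deviations are exponentially small, so we can linearize in them. We use units $m=1$ and split the flow at $k_*=L^{-2/5}$.

For $k>k_*$ the source is at most $g\,e^{-c'L^{1/5}}$ times a power of $L$. By Gronwall's inequality the same holds for $\delta a_n$.

For $k<k_*$ only the pions contribute, and each field derivative gives a factor $\cO(L)$. The source for $\partial_k\delta a_n$ is therefore $\cO(k^5L^{n+2}g\,e^{-c'Lk^2})$, and its integral is $\cO(L^{n-1}g)$. In the norm $\max_nL^{1-n}|\delta a_n|$ the matrix of the linearized flow is $\cO(k^5L^2)$. Its integral up to $k_*$ is $\cO(L^{-2/5})$. Freezing the couplings in the source at $k=0$ causes a smaller relative error, $\cO(Lk_*^6)$.

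Up to $\cO(gL^{-2/5})$, the couplings of order one thus shift as if the final potential were changed by
\begin{equation}
\delta U=-\frac12\sum_{\rm pions}\int_0^\infty\! dk\,k^5g''(k^2+M_i^2)
=-\frac12\sum_{\rm pions}\int_{M_i^2}^\infty\! dw\,g(w).
\end{equation}
To first order in $v$, the three pion eigenvalues add up to $6U_v+4vU_{vv}-4vU_{\sigma v}^2/(m_\sigma^2-m^2)$. Minimizing $U+\delta U$ gives
\begin{equation}
\frac{\delta\sigma_0}{g}\to-\frac{3U_{\sigma v}}{m_\sigma^2},\qquad
\frac{\delta m_{\rm curv}^2}{g}\to10U_{vv}-\frac{4U_{\sigma v}^2}{m_\sigma^2-m^2}-\frac{6U_{\sigma v}^2}{m_\sigma^2}.
\end{equation}

To first order in the quark mass, symmetry requires $U=V(\phi^2)-\sigma h(\phi^2)$, with $\phi^2=\sigma^2+v$. At the minimum $\sigma_0=f$ this implies
\begin{equation}
U_{\sigma v}=2fU_{vv}-h',\qquad m_\sigma^2-m^2=4f^2U_{vv}-4fh'.
\end{equation}
For a linear breaking term, $h'=0$, we obtain as $L\to\infty$
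\begin{equation}
\frac{\delta m_{\rm curv}}{m}\sim\frac{3g}{4f^2}\Big(1-\frac{m^2}{m_\sigma^2}\Big),\qquad
\frac{\delta\sigma_0}{f}\sim-\frac{3g}{2f^2}\Big(1-\frac{m^2}{m_\sigma^2}\Big).
\label{three}
\end{equation}
A nonzero $h'=\cO(m^2)$ changes only the corrections of relative order $m^2$.

For light pions, the shifts (\ref{three}) exceed the correct values $g/4f^2$ and $-g/f^2$ by factors of $3$ and $3/2$. In table II of \cite{BKP}, all nine ratios of the RG mass shift to the one-loop shift indeed lie between $2.5$ and $3.3$, although those volumes are far from asymptotic. The excess is in the leading exponential, so the subleading terms of L\"uscher's formula cannot account for it.

A better potential would not remove the excess. For linear breaking, $m_{\rm curv}^2=h/\sigma_0$ is an exact Ward identity, also used in \cite{BKP2}. The field $\sigma_0$ is then the condensate, whose relative shift is $-3g/2f^2$ \cite{GL87}. The flow reproduces this shift, but the curvature is not the energy of the pion. The analogous difference at finite temperature was studied in \cite{HPS}. We therefore turn to the energy levels themselves.

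\section{Resummation of the zero mode}
\label{sec:zero}

The direction of the spatially averaged chiral field is a unit vector $e=(e_0,\vec e\,)$. Consider the rotor \cite{Leut}
\begin{equation}
H_{\rm rot}=\frac1\Theta\Big(-\frac12\Delta_{S^3}-x^2e_0\Big),\qquad x=\omega\Theta ,
\label{rotor}
\end{equation}
where $\omega$ and $\Theta$ are free for the moment. In the sector of isospin $I$, and in the basis of harmonics of degree $j\ge I$, the operator $\Theta H_{\rm rot}$ is the symmetric tridiagonal matrix
\begin{equation}
J_{jj}=\frac{j(j+2)}2,\qquad
J_{j,j+1}=-\frac{x^2}2\sqrt{\frac{(j+1-I)(j+2+I)}{(j+1)(j+2)}} .
\label{jacobi}
\end{equation}
Let $E_I(x)$ be its lowest eigenvalue and $c^{(I)}_j$ the normalized eigenvector, which is positive for $x>0$. The axial charges are $O(4)$ generators. They conserve $j$ and satisfy $\sum_aQ_a^2=j(j+2)-I(I+1)$. With eq.~(\ref{deff}), the rotor therefore has the mass $\cE/\Theta$ and the decay constant $\sqrt{\Theta/L^3}\,\cF$, where
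\begin{equation}
\cE(x)=E_1-E_0,\qquad
\cF(x)=\sqrt{\frac2{\cE}}\;\sum_{j\ge1}\sqrt{\frac{j(j+2)}3}\;c_j^{(0)}c_j^{(1)} .
\label{EF}
\end{equation}
Both functions are smooth and positive for $x>0$. Perturbation theory in $x^2$ gives
\begin{equation}
\cE=\frac32+\frac{x^4}{10}+\cO(x^8),\qquad \cF=\frac{2x^2}{3\sqrt3}+\cO(x^6).
\label{small}
\end{equation}
For large $x$ we show in appendix~\ref{app:rotor} that
\begin{equation}
\cE^2=x^2+\frac x4+\frac{17}{64}+\cO(x^{-1}),\qquad
\cF^2=1-\frac1x-\frac{23}{512x^2}+\cO(x^{-3}).
\label{large}
\end{equation}
In particular, the derivatives of $\ln\cE$ and $\ln\cF$ with respect to $\ln x$ are bounded on $0<x<\infty$. Small relative errors in $\omega$ and $\Theta$ therefore cause relative errors of the same order in both observables.

We now write $\omega^2=m^2(1+w_1+w_2)$ and $\Theta=f^2L^3(1+\theta_1+\theta_2)$, where the index counts loops. We require that the rotor reproduce eq.~(\ref{pexp}) at fixed $\lambda$, where $y$ counts as one loop. By eq.~(\ref{large}), the conditions are
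\begin{align}
\frac g{2f^2}&=w_1+\frac y4, &
\alpha_2&=w_2+\frac y4\Big(\frac{w_1}2-\theta_1\Big)+\frac{17}{64}y^2,\nonumber\\
-\frac{2g}{f^2}&=\theta_1-y, &
2\beta_2+\frac{g^2}{f^4}&=\theta_2+\frac y2w_1-\frac{23}{512}y^2 .
\label{match}
\end{align}
Their unique solution is
\begin{align}
\omega^2&=m^2\Big[1+\frac\gamma2+\Big(\alpha_2-\frac9{16}y\gamma-\frac{17}{64}y^2\Big)\Big],
\label{omega}\\
\Theta&=f^2L^3\Big[1-2\gamma+\Big(2\beta_2+\gamma^2+\frac34y\gamma+\frac{151}{512}y^2\Big)\Big].
\label{Theta}
\end{align}
The round brackets are $w_2$ and $\theta_2$. Their individual terms diverge like $\lambda^{-2}$ and $\lambda^{-1}$. We verify in appendix~\ref{app:ir} that all these divergences cancel.

\section{Error estimate}
\label{sec:error}

For $\lambda\ge1$ we have $y\le\xi$ and $1/x=\cO(\xi)$. Equation (\ref{main}) then follows directly from eqs.~(\ref{pexp}), (\ref{large}) and (\ref{match}). It remains to treat $\lambda\le1$, where $\xi$ is of the order of $(fL)^{-2}$ and $y$ can be arbitrarily large.

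In this range the nonzero modes have energies of at least $2\pi/L$, well above $m_\pi(L)$. They can be integrated out without infrared singularities, as in \cite{Has,Wein}. We represent the quark mass by an $O(4)$ vector $\chi=(M^2,\vec0\,)$, where $M$ is the lowest-order pion mass. The result is a Euclidean Lagrangian which is local in time,
\begin{equation}
\mathcal L=\frac{\Theta_0}2\dot e^2-\Theta_0\omega_0^2e_0
+\frac1L\sum_jC_j\,O_j(e;L\partial_t,L^2\chi).
\label{Leff}
\end{equation}
We give $\partial_t$ degree one and $\chi$ degree two. Time reversal excludes odd degrees. The only invariants of degree two are $\dot e^2$ and $\chi\cdot e$, so the $O_j$ have degrees $d_j\ge4$. The ratios $\Theta_0/(F^2L^3)$ and $\omega_0^2/M^2$, with $F$ the decay constant in the chiral limit, are mass-independent series in $(FL)^{-2}$ which start with one.

The essential point is that $C_j=\cO(1)$, whereas the terms of degree two have coefficients of order $1/\xi$ in the same units. Indeed, on a spatially constant field the leading chiral Lagrangian gives only terms of degree two. Momentum conservation excludes tree graphs with an exchanged nonzero mode. Each $O_j$ thus needs a loop or a higher-order chiral vertex, and either costs a factor $\xi$.

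We next bound the effect of the $O_j$ on $\ln m_\pi(L)$ and $\ln f_\pi(L)$. For the decay constant we use the Ward identity $m_\pi\langle\pi|Q|0\rangle=\langle\pi|[H,Q]|0\rangle$. Here $H$ is the full Hamiltonian, and the commutator is obtained by rotating $\chi$ in eq.~(\ref{Leff}). Note that $L/\Theta_0$ is of order $\xi$, and that $x_0=\omega_0\Theta_0$ is of order $\lambda/\xi$.

For bounded $x_0$ we measure time in units of $\Theta_0$. The action becomes
\begin{equation}
\int d\tau\Big[\frac12e'^2-x_0^2e_0+\sum_jC_j\Big(\frac L{\Theta_0}\Big)^{d_j-1}O_j(e;\partial_\tau,\Theta_0^2\chi)\Big].
\end{equation}
The extra terms are $\cO(\xi^3)$, and the two levels in question are isolated within their isospin sectors. The gap therefore changes by a relative amount $\cO(\xi^3)$. Every term which contains $\chi$ carries a factor $x_0^2$, so the commutator is proportional to $x_0^2[e_a+\cO(\xi^3)]$. The matrix element of $e_a$ does not vanish at $x_0=0$. Hence the relative change of $f_\pi(L)$ is $\cO(\xi^3)$ as well, even in the chiral limit.

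For $x_0\ge1$ we measure time in units of $1/\omega_0$ and find
\begin{equation}
x_0\int d\tau\Big[\frac12e'^2-e_0+\frac L{\Theta_0}\sum_jC_j(\omega_0L)^{d_j-2}O_j(e;\partial_\tau,\chi/\omega_0^2)\Big].
\end{equation}
Now $1/x_0$ counts zero-mode loops, and the extra vertices have a strength of order $\kappa=\xi\lambda^2$. Graphs with at least one extra vertex and $\ell$ zero-mode loops contribute $\cO(\kappa/x_0^\ell)$. For $\ell=0,1,2$ these orders are
\begin{equation}
\xi\lambda^2,\qquad \xi^2\lambda,\qquad \xi^3 .
\label{orders}
\end{equation}
Only $\ell=0$ and $\ell=1$ need to be kept. Call their sums $\delta_m$ and $\delta_f$. These are series in $\xi$ whose coefficients are bounded on $0\le\lambda\le1$. For $x_0\le1$ we have $\lambda=\cO(\xi)$, and they are themselves $\cO(\xi^3)$.

The two cases can therefore be combined. With $\rho_m=\ln(\cE/x)$ and $\rho_f=\ln\cF$, we have for all $\lambda\le1$
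\begin{align}
\ln m_\pi(L)&=\ln\omega_0+\rho_m(x_0)+\delta_m+\cO(\xi^3),\nonumber\\
\ln f_\pi(L)&=\tfrac12\ln(\Theta_0/L^3)+\rho_f(x_0)+\delta_f+\cO(\xi^3).
\label{combined}
\end{align}

The corrections $\delta_m$ and $\delta_f$ can now be absorbed into the two rotor parameters. Put $\tilde\omega=\omega_0e^a$ and $\tilde\Theta=\Theta_0e^{2b}$, with
\begin{equation}
a=\delta_m+\frac{\delta_m+2\delta_f}{8x_0},\qquad
b=\delta_f-\frac{\delta_m+2\delta_f}{2x_0}.
\end{equation}
By eq.~(\ref{orders}), $a$ and $b$ are again series with bounded coefficients. For $x_0\le1$ they are $\cO(\xi^3)$, so the replacement has no effect at our accuracy. For $x_0\ge1$ they are $\cO(\kappa)$. There we use $x\rho_m'=-1/(8x)+\cO(x^{-2})$ and $x\rho_f'=1/(2x)+\cO(x^{-2})$. The replacement changes the rotor terms in eq.~(\ref{combined}) by
\begin{equation}
a-\frac{a+2b}{8x_0}\qquad\text{and}\qquad b+\frac{a+2b}{2x_0},
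\end{equation}
up to $\cO(\kappa/x_0^2+\kappa^2/x_0)=\cO(\xi^3)$. To the same accuracy these expressions equal $\delta_m$ and $\delta_f$. Thus eq.~(\ref{main}) holds uniformly with $\tilde\omega$ and $\tilde\Theta$.

Finally we express $M$ and $F$ through $m$ and $f$. This adds powers of $m^2/f^2=\cO(\xi\lambda^2)$ with their logarithms, and the coefficients remain bounded. We may therefore truncate $\tilde\omega^2/m^2$ and $\tilde\Theta/(f^2L^3)$ after second order, at the cost of a uniform error $\cO(\xi^3)$. At any fixed $\lambda>0$ the resulting formula must reproduce eq.~(\ref{pexp}). Its coefficients then satisfy eq.~(\ref{match}), which has only one solution. They are those of eqs.~(\ref{omega}) and (\ref{Theta}), and eq.~(\ref{main}) is established.

\section{Results}
\label{sec:results}

Our main result is eq.~(\ref{main}), with the functions (\ref{EF}) and the parameters (\ref{omega}) and (\ref{Theta}). If the second-order terms are omitted, it takes the form
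\begin{equation}
\frac{m_\pi(L)}m=\frac{y\,\cE(x)}{1-2\gamma},\qquad
\frac{f_\pi(L)}f=\sqrt{1-2\gamma}\;\cF(x),\qquad
x=\frac{(1-2\gamma)\sqrt{1+\gamma/2}}{y}.
\label{nlo}
\end{equation}
This version has a uniform relative error $\cO(\xi^2)$. Its only inputs are $m$ and $f$, the two quantities to which the RG calculation is fitted.

We can compare these errors with those of the earlier expansions for $\lambda\le1$. The leading-order rotor \cite{MT} has an error $\cO(\xi)$. The two-loop $p$-expansion \cite{CH,BR} has an error $\cO(\xi^3/\lambda^3)$ and fails for $\lambda\lesssim\xi$. The result of \cite{Wein} requires small $x$. Even if the rotor with second-order chiral-limit parameters were solved for all $x$, its error would be $\cO(\xi^3+\xi\lambda^2)$. Choosing the better of this rotor and the $p$-expansion at each $\lambda$ would still leave $\cO(\xi^{9/5})$ at $\lambda\sim\xi^{2/5}$. Equation (\ref{nlo}) already improves on this, and eq.~(\ref{main}) raises the exponent to three.

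For small quark masses, eq.~(\ref{small}) gives
\begin{equation}
m_\pi(L)\to\frac3{2\Theta},\qquad
f_\pi(L)\simeq\frac2{3\sqrt3}\,\frac{\omega^2\Theta^{5/2}}{L^{3/2}} .
\end{equation}
The decay constant vanishes linearly in the quark mass. The restoration of chiral symmetry by pion fluctuations, which the $p$-expansion cannot describe, is thus obtained with a controlled relative error.

This limit also provides checks, because no $\delta$-regime coefficient was used in the matching. The term $-2\gamma\to0.45157/(FL)^2$ in $\Theta$ is the correction found in \cite{HN}. At second order the low-energy constants enter $\Theta$ through $(6l_1^r+12l_2^r)T$. For $m=0$, $T$ is $4/3$ of the Casimir energy density $-0.837537/L^4$. This reproduces their contribution in \cite{Has}, as quoted in eq.~(6) of \cite{Wein}. We have not evaluated the remaining pure number at this order.

For the symmetry-breaking term, appendix~\ref{app:ir} gives
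\begin{equation}
\frac{\Theta\omega^2}{F^2M^2L^3}\to1-\frac32\gamma-\frac38\gamma^2 .
\label{eta}
\end{equation}
The linear term agrees with eq.~(7) of \cite{Wein}. If $\gamma$ is replaced by the thermal tadpole $1/(12F^2\beta^2)$ at inverse temperature $\beta$, the polynomial gives the known coefficients $-1/8$ and $-1/384$ of the thermal condensate \cite{GL87}.

\begin{table}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$L$ [fm] & $y$ & $\gamma$ & $x$ & $\cE(x)$ & eq.~(\ref{nlo}) & one loop & RG\\
\hline
2.0 & 1.178 & $-0.239$ & 1.18 & 1.66 & 0.32 & 0.087 & 0.266\\
2.5 & 0.603 & $-0.148$ & 2.07 & 2.31 & 0.076 & 0.039 & 0.104\\
3.0 & 0.349 & $-0.098$ & 3.34 & 3.52 & 0.027 & 0.019 & 0.049\\
\end{tabular}
\end{ruledtabular}
\caption{\label{tab}The last three columns give $m_\pi(L)/m-1$ for $m=100$ MeV and $f=90.4$ MeV. The one-loop and RG values are quoted from \cite{BKP}, and $\gamma$ follows from the one-loop value. The function $\cE$ was evaluated by hand from the continued fraction of the matrix (\ref{jacobi}).}
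\end{table}

Table~\ref{tab} illustrates eq.~(\ref{nlo}) for the lightest pion considered in \cite{BKP}. At $L=3$ fm the RG value is too large, as eq.~(\ref{three}) suggests. At $L=2$ fm we have $y>1$, and it is the one-loop $p$-expansion which fails. The entry at this volume is only indicative, since $2|\gamma|\approx0.5$.

\section{Conclusions}
\label{sec:concl}

We have obtained the finite-volume pion mass and decay constant with two-loop accuracy for all values of $m_\pi L$. The zero-mode operators which are missing from the rotor can be absorbed, at this accuracy, into a mass-dependent frequency and moment of inertia. These two parameters are fixed by the $p$-regime expansions of the same two observables.

We have also traced the excess of the RG mass shift over chPT to the use of the curvature of the potential as the pion mass. For light pions in a large volume this produces a factor of three, at any order of the polynomial truncation.

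The result has two limitations. It requires the chiral expansion to apply, and so it does not describe boxes of about $1$ fm, in which the quarks no longer condense. For $m_\pi L\gg1$ it differs from the two-loop formula by terms of order $y^3$. These lie within the stated error but do not decay exponentially, so eq.~(\ref{pexp}) or L\"uscher's formula should be used for the asymptotic tail.

\appendix

\section{Expansion of the rotor functions}
\label{app:rotor}

With $e_0=\cos\vartheta$, the reduced radial operator for isospin $I$ is
\begin{equation}
-\frac12\partial_\vartheta^2+\frac{I(I+1)}{2\sin^2\vartheta}-\frac12-x^2\cos\vartheta .
\end{equation}
For large $x$ we expand about the three-dimensional oscillator, cf.~\cite{MT}. The perturbation is
\begin{equation}
I(I+1)\Big(\frac16+\frac{\vartheta^2}{30}\Big)-\frac{x^2\vartheta^4}{24}+\frac{x^2\vartheta^6}{720}+\dots
\end{equation}
Put $z=x\vartheta^2$ and $\nu=I+\frac32$. In the lowest state, $\langle z^n\rangle=\nu(\nu+1)\cdots(\nu+n-1)$. In terms of the Laguerre polynomials $L_n^{(\nu-1)}(z)$ we have $z^2=\nu(\nu+1)-2(\nu+1)L_1+2L_2$. The squared norms of $L_1$ and $L_2$ are $\nu$ and $\nu(\nu+1)/2$, and their excitation energies are $2x$ and $4x$. Second-order perturbation theory gives
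\begin{align}
E_I={}&-x^2+\nu x-\frac12+\frac{I(I+1)}6-\frac{\nu(\nu+1)}{24}\nonumber\\
&+\frac1x\Big[\frac{I(I+1)\nu}{30}+\frac{\nu(\nu+1)(\nu+2)}{720}-\frac{\nu(\nu+1)(4\nu+5)}{1152}\Big]+\cO(x^{-2}).
\end{align}
Hence, up to $\cO(x^{-2})$,
\begin{equation}
E_0=-x^2+\frac32x-\frac{21}{32}-\frac9{512x},\qquad \cE=x+\frac18+\frac1{8x}.
\end{equation}
The Feynman-Hellmann theorem gives $\langle e_0\rangle=1-3/(4x)+\cO(x^{-3})$.

For $\cF$ we use the double commutator of $Q_3$ with the Hamiltonian. If $\Delta_n$ are the isovector excitation energies in units of $1/\Theta$, it gives the sum rule
\begin{equation}
x^2\langle e_0\rangle=\sum_n2\Delta_n|\langle n|Q_3|0\rangle|^2
=\cE^2\cF^2+\sum_{n\ge2}\frac{2x^4}{\Delta_n}|\langle n|e_3|0\rangle|^2 .
\label{sumrule}
\end{equation}
The state $n=2$ has three oscillator quanta and $\Delta_2\simeq3x$. To cubic order, the real-time equation of motion is
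\begin{equation}
\ddot e_a+x^2e_a=\big(\tfrac12x^2\vec e^{\,2}-\dot{\vec e}^{\,2}\big)e_a .
\end{equation}
We insert the creation part $a_a^\dagger e^{ixt}/\sqrt{2x}$ on the right. The three-quantum part of $e_3$ is then $-\frac3{16}(2x)^{-3/2}(\vec a^{\,\dagger})^2a_3^\dagger$. The state $(\vec a^{\,\dagger})^2a_3^\dagger|0\rangle$ has squared norm $10$, so $|\langle2|e_3|0\rangle|^2\simeq45/(1024x^3)$. This contributes $15/512$ to eq.~(\ref{sumrule}). States with five or more quanta contribute $\cO(x^{-2})$. Therefore
\begin{equation}
\cE^2\cF^2=x^2-\frac34x-\frac{15}{512}+\cO(x^{-1}),
\end{equation}
and division by $\cE^2$ gives eq.~(\ref{large}).

\section{Infrared behavior of the two-loop terms}
\label{app:ir}

Section~\ref{sec:error} implies that $w_2$ and $\theta_2$ remain finite for $m\to0$ at fixed $L$. We check this independently, using eqs.~(\ref{alpha}) and (\ref{beta}).

Let $\epsilon_i=(\vec p_i^{\,2}+m^2)^{1/2}$ and $W=\epsilon_1+\epsilon_2+\epsilon_3$. After the energy integrations, $T$, $H$ and $K$ are the finite-volume parts of
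\begin{align}
T:&\quad\frac1{L^3}\sum_{\vec p}\frac{\epsilon^2+\vec p^{\,2}/3}{2\epsilon},\nonumber\\
H:&\quad-\frac1{L^6}\sum_{\vec p_1+\vec p_2+\vec p_3=0}\frac{W}{4\epsilon_1\epsilon_2\epsilon_3(W^2-s)},\nonumber\\
K:&\quad\Big(\frac1{L^3}\sum_{\vec p}\frac1{2\epsilon}\Big)^2
-\frac1{L^6}\sum_{\vec p_1+\vec p_2+\vec p_3=0}\frac{(m^2+\frac43\vec p_1^{\,2})\,W}{4\epsilon_1\epsilon_2\epsilon_3(W^2-s)} .
\end{align}
The ultraviolet subtractions of \cite{BR} add multiples of $g$ to $H$, and multiples of $m^2g$, $sg$ and $T$ to $K$. None of these gives a singular term in $\alpha_2$ or $\beta_2$.

Write $g=u+\bar g$, where $u=1/(2mL^3)=f^2y/2$ and $\bar g=f^2\gamma$. The function $T$ is finite at $m=0$, and $m^2gB=ug/2+o(1)$. In the double sums, either three, one or none of the momenta vanish. Three vanishing momenta contribute $-3u^2/(9m^2-s)$ to $H$, and $m^2$ times this amount to $K$. With one vanishing momentum, the only term which is singular in $\alpha_2$ or $\beta_2$ comes from $\vec p_2=0$ or $\vec p_3=0$ in $K$. It is
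\begin{equation}
-\frac43\,\frac{2u}{L^3}\sum_{\vec p\ne0}\frac1{4|\vec p\,|}=-\frac43u\bar g+\cO(1).
\end{equation}
At $s=m^2$ we thus have
\begin{align}
m^2H&=-\tfrac38u^2+o(1), & m^4H'&=-\tfrac3{64}u^2+o(1),\nonumber\\
K&=\tfrac58u^2+\tfrac23u\bar g+\cO(1), & m^2K'&=-\tfrac3{64}u^2+o(1).
\label{limits}
\end{align}
Inserting these values, we find up to bounded terms
\begin{align}
f^4\alpha_2&\simeq\big(-\tfrac38-\tfrac18-\tfrac5{16}+\tfrac{15}8\big)u^2+\big(-\tfrac34-\tfrac18+2\big)u\bar g
=\tfrac{17}{16}u^2+\tfrac98u\bar g,\nonumber\\
f^4\beta_2&\simeq\big(\tfrac14+\tfrac3{16}-\tfrac5{256}-\tfrac{129}{128}\big)u^2+\big(\tfrac14-1\big)u\bar g
=-\tfrac{151}{256}u^2-\tfrac34u\bar g .
\end{align}
Thus $\alpha_2\simeq\frac{17}{64}y^2+\frac9{16}y\gamma$ and $2\beta_2\simeq-\frac{151}{512}y^2-\frac34y\gamma$. These are exactly the four terms removed in eqs.~(\ref{omega}) and (\ref{Theta}), where they were predicted from the rotor and the one-loop shifts alone.

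In the combination $\alpha_2+2\beta_2$ both $T$ and $K$ cancel. Equation (\ref{limits}) then also determines the finite part,
\begin{equation}
\alpha_2+2\beta_2=-\tfrac38\gamma^2-\tfrac3{16}y\gamma-\tfrac{15}{512}y^2+o(1).
\end{equation}
It follows that $w_2+\theta_2\to\frac58\gamma^2$. Adding $w_1\theta_1=-\gamma^2$ gives eq.~(\ref{eta}).

\end{document}
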